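# How Far the Fractal Dimension Determines the Transfer Across an Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The impedance of a weakly rough fractal interface, random or not, is proved to be fixed to leading order by its dimension $D$ and its two cut-offs. In $d$ space dimensions the impedance exponent is $(d-D)/(D-d+2)$, up to an error cubic in the slope. This differs from the land surveyor value already at first order in $D-d+1$. The cubic term is then computed for Koch electrodes with random orientations. It is not universal: random and deterministic electrodes with the same generator can have different exponents. It vanishes, however, for both the deterministic and the unbiased random von Koch curve.

**PACS:** 41.20.Cv, 61.43.Hv, 82.65.Jv

Natural rough interfaces are random, whereas those used in models and test cells are mostly deterministic. One may stand in for the other only if the property under study ignores the details of the geometry. Filoche and Sapoval [1] tested this for Laplacian transfer, which governs rough electrodes, membranes and porous catalysts. Their computed impedances for random and deterministic planar electrodes of equal dimension almost coincided, and were close to the "land surveyor" law [2]. They concluded that the dimension and the cut-offs determine the response to a very good approximation. The present paper proves a statement of this kind for weakly rough interfaces in every space dimension, and finds the order at which it fails.

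Halsey and Leibig [3] argued that the response is governed by the second moment of harmonic measure. David et al. [4] proved this for $d\ge3$, leaving the moment itself to be evaluated. It has been derived for conformally invariant random curves [5] and studied numerically on Koch curves [6]. For nearly circular curves generated by holomorphic dynamics, both the dimension and the moments are controlled by one asymptotic variance [7]. For such curves the leading term of the planar law below can be read off from that theory. Wolff's perturbative analysis of snowflakes [8] concerns a different exponent, the dimension of harmonic measure. Theorem 1 below requires neither conformal invariance nor self-similarity.

The problem is formulated as follows. The electrode $\Gamma$ is a Lipschitz hypersurface of $\mathbb R^d$, $d\ge2$, periodic in $x_1,\dots,x_{d-1}$. The electrolyte $\Omega$ lies above it, and the counter-electrode is remote. The period (the upper cut-off), the conductivity and the current per period are set to 1. With the normal $n$ pointing into $\Omega$, the potential satisfies

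$$\Delta V=0\ \text{ in }\Omega,\qquad \partial_nV=V/\Lambda\ \text{ on }\Gamma,\qquad V-x_d\ \text{ bounded}.\tag{1}$$

Let $G$ be the solution for $\Lambda=0$. The spectroscopic impedance is $Z=\lim_{x_d\to\infty}(V-G)$. Let $\mu$ be the area measure on $\Gamma$ and $\omega=(\partial_nG)\,\mu$ the harmonic measure. By Green's formula,

$$Z=\max_w\Big\{2\int w\,d\omega-\int_\Omega|\nabla w|^2-\frac1\Lambda\int w^2d\mu\Big\},\tag{2}$$

with integrals over one period. The maximum is attained at $w=V-G$.

Let $\epsilon^2\le\eta\le\epsilon$ and $0\le D-d+1\le\eta$. Let $l\le1$ be the lower cut-off, and put $a(r)=\max(1,r/l)^{D-d+1}$. Call $\Gamma$ *$(\epsilon,\eta)$-regular* if two conditions hold at every $x\in\Gamma$.

- **(F) Flatness.** For each $r>0$ there is a unit vector $e=e(x,r)$ such that $y\in B(x,r)$ lies in $\Omega$ if $e\cdot(y-x)>\epsilon r$, and outside $\overline\Omega$ if $e\cdot(y-x)<-\epsilon r$.
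- **(M) Mass–radius law.** For $r\le1$, $\mu(B(x,r))$ equals $a(r)$ times the area of a flat disc of radius $r$, up to a relative error $\eta$.

The fractal regime is $l\le\Lambda\le a(1)$. There the length

$$R=l\,(\Lambda/l)^{1/(D-d+2)}\tag{3}$$

runs from $l$ to 1, and the land surveyor law states that $Z\approx R$.

**Theorem 1.** *There are $\epsilon_0>0$ and $C$, depending only on $d$, such that every $(\epsilon,\eta)$-regular electrode with $\epsilon\le\epsilon_0$ satisfies, throughout the fractal regime,*

$$C^{-1}R^{\,d-D+C\epsilon\eta}\le Z\le C\,R^{\,d-D-C\epsilon\eta}.\tag{4}$$

For the Koch electrodes considered next, $D-1$ and $\eta$ are of order $\epsilon^2$, so the error in the exponent is $O((D-1)^{3/2})$.

A Koch generator consists of $b$ segments of length $\rho$ with directions $\theta\xi_0,\dots,\theta\xi_{b-1}$. Assume that $\xi_0=\xi_{b-1}=0$, and that the list of the $\xi_j$ is nonzero and invariant, up to order, under a change of sign. Then $1/\rho=\sum_j\cos\theta\xi_j$ and $D=\log b/\log(1/\rho)$, so $D-1$ is of order $\theta^2$. Starting from the unit segment, replace each segment $I$ by the generator (sign $\sigma_I=1$) or by its mirror image ($\sigma_I=-1$). Stop after $N$ generations, so that $l=\rho^N$, and repeat the curve periodically.

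Two cases are singled out:

- (a) the von Koch generator $\xi=(0,1,-1,0)$, which for $\theta=\pi/3$ is the one used in [1];
- (b) the generator $\xi=(0,1,0,-1,0)$, which for $\theta=\pi/2$ gives the quadratic Koch curve.

Regard $\xi$ as the 1-periodic function equal to $\xi_j$ on $[j/b,(j+1)/b)$, and set

$$\psi_0(x)=\frac1\pi\,\mathrm{p.v.}\!\int_0^1\frac{\xi(y)\,dy}{y-x},\qquad \psi(x)=\sum_{k\in\mathbb Z}\psi_0(x+k),\qquad H(x)=\sum_{k\ge1}\int_0^x\xi(b^ky)\,dy,$$

$$\kappa(m)=\frac1{\log b}\int_0^1\Big\{m\,\psi\,\xi^2-2\big[m^3\psi'+(m-m^3)\psi_0'\big]\,\xi H\Big\}\,dx.\tag{5}$$

**Theorem 2.** *For each generator there are $\theta_0>0$ and $C$ such that the following holds for $0<\theta\le\theta_0$.*

*(i) For all $N$ and all signs, the electrode is $(C\theta,C^2\theta^2)$-regular.*

*(ii) Let the signs be independent with mean $m\in[-1,1]$. Almost surely there is $K<\infty$ such that, for all $N$ and throughout the fractal regime,*

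$$K^{-1}R^{\,\tau+C\theta^4\log(1/\theta)}\le Z\le K\,R^{\,\tau-C\theta^4\log(1/\theta)},\qquad \tau=2-D+\kappa(m)\,\theta^3.\tag{6}$$

*(iii) In case (a), $\kappa(m)=-\kappa_*\,m(1-m^2)$ with $\kappa_*>0$. In case (b), $\kappa(1)>\kappa(0)=0$.*

The deterministic curves are $m=\pm1$, and the unbiased random curve is $m=0$. Products of these curves with $\mathbb R^{d-2}$ give examples for Theorem 1 in higher dimensions.

The method for Theorem 1 is to compare two vectors attached to a patch of the electrode: its oriented area and the electrostatic force on it. For a compactly supported Lipschitz function $\varphi$, define

$$\mathbf A(\varphi)=-\int_\Omega\nabla\varphi,\qquad \mathbf F(\varphi)=-\int_\Omega\Big[2(\nabla G\cdot\nabla\varphi)\nabla G-|\nabla G|^2\nabla\varphi\Big].$$

Both are linear in $\varphi$ and depend only on its values near $\Gamma$. For $\mathbf F$ this holds because the Maxwell stress tensor is divergence free, which is the content of the Rellich identity [9].

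Below, constants do not depend on $\epsilon,\eta,l$ or $\Lambda$, and $\asymp$ means equality up to constant factors. Fix a small $r_0=r_0(d)$. A *test function at $(x,r)$*, with $r\le r_0$, is supported in $B(x,3r)$ and has $|\nabla\varphi|\le C/r$. Pairs $(x,r)$ and $(x',r')$ are *neighbors* if $r'\asymp r$ and $|x-x'|\le Cr$. By (F), the normals of neighbors differ by $O(\epsilon)$. Also by (F), $\mathbf A(\varphi)$ equals $e$ times the integral of $\varphi$ over the plane $e\cdot(y-x)=0$, up to $O(\epsilon r^{d-1})$.

**Lemma 1.** *For $x\in\Gamma$ and $r>0$ there is $c=c(x,r)>0$ such that*

$$|G(y)-c\,e\cdot(y-x)|\le C\epsilon\,c\,r\qquad\text{on }\Omega\cap B(x,r).\tag{7}$$

*The values of $c$ at neighbors agree up to a factor $1+O(\epsilon)$. For $r\le r_0$ one has $\omega(B(x,r))\asymp c\,r^{d-1}$. For a test function, $\mathbf F(\varphi)-c^2\mathbf A(\varphi)$ has component $O(\epsilon c^2r^{d-1})$ along $e$ and component $O(\epsilon^2c^2r^{d-1})$ perpendicular to $e$. This remains true if $c$ and $e$ are changed by a relative amount $O(\epsilon)$.*

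*Proof.* Estimate (7) follows from an improvement-of-flatness iteration of a standard type [10]. It holds for large $r$ because $G-x_d$ is bounded. Suppose it holds at $(x,r)$ with a small $\delta$ in place of $C\epsilon$, and normalize $x=0$, $r=c=1$, $e=e_d$.

Extended by zero, $G$ is subharmonic and vanishes in $B(0,1)\cap\{y_d<-\epsilon\}$. A half-ball barrier gives $G\le C\epsilon$ on $B(0,3/4)\cap\{y_d\le\epsilon\}$. On the half-ball $B(\epsilon e_d,1/2)\cap\{y_d>\epsilon\}$, the maximum principle then gives $G-y_d=h+O(\epsilon)$, where $h$ is harmonic, $|h|\le\delta$, and $h=0$ on the flat face. By odd reflection there is $t=O(\delta)$ with

$$|G-(1+t)y_d|\le C(\delta\lambda^2+\epsilon)\qquad\text{on }\Omega\cap B(0,\lambda),\quad \epsilon\le\lambda\le1/8.$$

Since $e(0,\lambda)=e_d+O(\epsilon/\lambda)$, the estimate holds at scale $\lambda$ with $\delta$ replaced by $C(\lambda\delta+\epsilon/\lambda)$. Fixing $C\lambda\le1/2$ and iterating downwards from large scales proves (7). Neighbors are compared by evaluating $G$ at height $\asymp r$ inside a ball containing both.

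Let $y\in\Omega\cap B(x,3r)$ be at distance $s$ from $\Gamma$. Interior gradient estimates at scale $s$, and a chain of $O(1+\log(3r/s))$ neighbors, give $|\nabla G(y)-ce|\le C\epsilon c\,(r/s)^{1/8}$. By (M), the points within distance $s$ of $\Gamma$ occupy a fraction $O((s/r)^{1/2})$ of the ball. Hence $\mathbf E=\nabla G-ce$ satisfies

$$\int_{\Omega\cap B(x,3r)}|\mathbf E|^2\le C\epsilon^2c^2r^d.\tag{8}$$

This bound survives $O(\epsilon)$ relative changes of $c$ and $e$.

Replacing $\nabla G$ by $ce$ in $\omega(\varphi)=-\int_\Omega\nabla G\cdot\nabla\varphi$ and in $e\cdot\mathbf F(\varphi)$ now gives the claims on $\omega$ and on the normal component. For a unit vector $e'\perp e$, the integrand of $-e'\cdot\mathbf F(\varphi)$ equals

$$c^2\partial_{e'}\varphi+2c\,(\partial_{e'}G\,\partial_e\varphi-\partial_eG\,\partial_{e'}\varphi)+O(|\mathbf E|^2|\nabla\varphi|).$$

The middle term is a Jacobian. It integrates to zero, because $G$ extended by zero belongs to $H^1_{\rm loc}$. The last term is bounded by (8). ∎

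**Lemma 2.** *For a test function, $\mu(\varphi)=a(r)\,\big[e\cdot\mathbf A(\varphi)+O(\eta\,r^{d-1})\big]$.*

*Proof.* Divide $\mu$ by $a(r)$ and rescale so that $\varphi$ is supported in the unit ball, with $x=0$ and $e=e_d$. Write $y=(y',y_d)$ and work in the cylinder $|y'|,|y_d|<5$.

Comparing normals across scales shows that two points of $\Gamma$ at distance $s\ge\epsilon^4$ differ in height by at most $C\epsilon s\log(2+1/s)$. Thus $\Gamma$ lies within $C\epsilon^4$ of the graph of a 1-Lipschitz function $g$, with $\Omega$ above. Put $f_0(y')=\varphi(y',g(y'))$, and let $\nu$ be the vertical projection of $\mu$ minus Lebesgue measure. Integration along vertical lines gives $e\cdot\mathbf A(\varphi)=\int f_0+O(\epsilon^4)$. Hence

$$\mu(\varphi)-e\cdot\mathbf A(\varphi)=\nu(f_0)+O(\epsilon^4).$$

Let $B'$ be a horizontal disc of radius $s\in[\epsilon^4,1]$, and let $p\in\Gamma$ project to its center. The part of $\Gamma$ over $B'$ contains $\Gamma\cap B(p,s)$. By Pythagoras' theorem it is contained in $B\big(p,\,s+C\epsilon^2s\log^2(2+1/s)\big)$. So (M) gives

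$$|\nu(B')|\le C\eta\log^2(2+1/s)\,|B'|.$$

Let $P_k$ denote averaging over discs of radius $8^{-k}$, and put $f_{k+1}=f_k-P_kf_k$. The supports stay in $|y'|<3$. By induction, $\operatorname{Lip}f_k\le C2^k$ and $|f_k|\le C4^{-k}$. Therefore $|\nu(P_kf_k)|\le C\eta(k+1)^24^{-k}$. Sum these bounds up to the first $k$ with $4^{-k}\le\epsilon^2$, for which still $8^{-k}\ge\epsilon^4$. The remainder $\nu(f_k)$ is $O(\epsilon^2)$, so $\nu(f_0)=O(\eta)$. ∎

For $r\le r_0$, choose a maximal $r$-separated set $\{x_i\}\subset\Gamma$ modulo periods, and put $B_i=B(x_i,r)$. Choose test functions $\varphi_i\ge0$ at $(x_i,r)$, with $\varphi_i\ge1/C$ on $B_i$ and $\sum_i\varphi_i=1$ near $\Gamma$. Define

$$S(r)=r^{2-d}\sum_i\omega(B_i)^2.$$

The next lemma is the Halsey–Leibig relation [3], proved for $d\ge3$ in a different cell in [4]. A short proof covering the present setting is included.

**Lemma 3.** *If $r\asymp R$, then $Z\asymp S(r)$.*

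*Proof.* By (3) and (M), $\mu(B_i)\asymp\Lambda r^{d-2}$. Inserting $w=t\,r^{2-d}\sum_i\omega(B_i)\varphi_i$ in (2) gives $Z\ge(t/C-Ct^2)S$. A small $t$ yields the lower bound.

For the upper bound it suffices to consider $w$ continuous up to $\Gamma$. For $y\in\Gamma\cap B_i$ and $s_k=2^{-k}r$, the balls $B(y+s_ke(y,s_k),s_k/2)$ lie in $\Omega$, and consecutive ones overlap. Let $w_i$ be the mean of $w$ on $B(x_i+re(x_i,r),r/2)$. Poincaré's inequality along this chain gives

$$|w(y)-w_i|\le C\sum_{k\ge0}\Big(s_k^{2-d}\int_{\Omega\cap B(y,Cs_k)}|\nabla w|^2\Big)^{1/2}.$$

By (M) and Lemma 1, both $\mu$ and $\omega$ give a ball of radius $Cs_k$ near $B_i$ at most $C2^{-k(d-3/2)}$ times the mass of $B_i$. By Fubini and Cauchy–Schwarz, the mean of $|w-w_i|$ over $B_i$ for either measure is therefore at most $C(r^{2-d}\int_{\Omega\cap CB_i}|\nabla w|^2)^{1/2}$. Hence

$$\int_{B_i}|w|\,d\omega\le C\,\omega(B_i)\,r^{1-d/2}\Big(\int_{\Omega\cap CB_i}|\nabla w|^2+\frac1\Lambda\int_{B_i}w^2d\mu\Big)^{1/2}.$$

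Summing over $i$ with Cauchy–Schwarz and using (2) gives $Z\le CS$. ∎

*Proof of Theorem 1.* Write $e_i=e(x_i,r)$ and $c_i=c(x_i,r)$, and put

$$a_i=\frac{\mu(\varphi_i)}{e_i\cdot\mathbf A(\varphi_i)},\qquad y_i=\frac{e_i\cdot\mathbf F(\varphi_i)}{e_i\cdot\mathbf A(\varphi_i)},\qquad \Psi(r)=\sum_i\mu(\varphi_i)\,y_i.$$

The denominators are $\asymp r^{d-1}$. Lemmas 1 and 2 give $a_i=a(r)(1+O(\eta))$ and $y_i=c_i^2(1+O(\epsilon))$. Consequently

$$\Psi(r)\asymp a(r)\,r^{d-1}\sum_ic_i^2\asymp a(r)\,S(r)/r.$$

Mark the same objects at scale $r/2$ with primes, and put $\varphi_{ij}=\varphi_i\varphi_j'$. The key identity is

$$\Psi(r)-\Psi(r/2)=\sum_{i,j}\Big\{(y_i-y_j')\big[\mu(\varphi_{ij})-a_ie_i\cdot\mathbf A(\varphi_{ij})\big]+(a_ie_i-a_j'e_j')\cdot\big[\mathbf F(\varphi_{ij})-y_j'\mathbf A(\varphi_{ij})\big]\Big\}.\tag{9}$$

To check it, note that the terms with prefactor $y_i$ vanish when summed over $j$. Those with prefactor $a_j'e_j'$ vanish when summed over $i$. In what remains the terms containing $\mathbf A$ cancel, leaving $\sum_ia_ie_i\cdot\mathbf F(\varphi_i)-\sum_jy_j'\mu(\varphi_j')$.

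Only neighbors contribute to (9). Measure each term in units of $a(r)c_i^2r^{d-1}$. The first product is $O(\epsilon)\cdot O(\eta)$. In the second, the first vector has normal part $O(\eta)$ and tangential part $O(\epsilon)$. The second vector has normal part $O(\epsilon)$ and tangential part $O(\epsilon^2)$. Each term is thus $O(\epsilon\eta)$, and

$$\Psi(r/2)=(1+O(\epsilon\eta))\,\Psi(r).$$

Since $\omega$ has mass 1 per period, $S(r_0)\asymp1$. Iterating down to $r\asymp R$ gives $S(r)\asymp R^{1+O(\epsilon\eta)}a(1)/a(R)=R^{d-D+O(\epsilon\eta)}$. Lemma 3 concludes the proof. ∎

For Koch electrodes the comparison of force and area can be carried one order further, using a conformal map. From now on, constants may depend on the generator, and $\tilde O(\theta^k)$ means $O(\theta^k\log(1/\theta))$.

*Proof of Theorem 2. Step 1: geometry.* Parametrize $\Gamma$ proportionally to arc length, with period 1. Arcs of generation $k$ correspond to $b$-adic intervals $J$ of length $b^{-k}$, with children $Jj$. Set $\sigma_J=0$ for $k<0$ and for $k\ge N$. Let $\xi_J$ equal $\xi_j$ on $Jj$ and vanish off $J$.

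The tangent direction is $\theta v$, where $v=\sum_J\sigma_J\xi_J$. The chord of $J$ has direction $\theta v_J$, where $v_J$ is the mean of $v$ on $J$. Because $\xi_0=\xi_{b-1}=0$, adjacent intervals of one generation satisfy $|v_J-v_{J'}|\le C$.

Fix an interval $I$ and rescale the parameter so that $I=[0,1]$. Apply a similarity so that the curve $\gamma_I$ sends $0$ to $0$ and $1$ to $1$. Put

$$T_I(s)=\int_0^s(v-v_I),\qquad \delta(z)=\min(|z|,|z-1|),\qquad \chi_\alpha=\max(\delta^{1-\alpha},\delta^{1+\alpha}).$$

A $b$-adic interval $J$ of length $t$ has chord length between $t$ and $t^{1/D}$. If it lies within distance $t'\ge t$ of $\{0,1\}$, then $|v_J-v_I|\le C(1+|\log t|+|\log t'|)$. Any interval splits into $b$-adic ones, at most $2b$ of each length. Adding up their chords, starting from the nearer of $0$ and $1$, gives

$$|T_I|\le C\chi_{1/16},\qquad \gamma_I(s)=s+i\theta T_I(s)+O(\theta^2\chi_{1/16}(s)).\tag{10}$$

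In the same way, with $t=|s-s'|$,

$$|\operatorname{Im}(\gamma_I(s)-\gamma_I(s'))|\le C\theta\max(t,t^{1/D})\log(2+|s|+t+1/t).\tag{11}$$

The bound on $T_I$ uses only $|\sigma_J|\le1$.

Given two points of $\Gamma$, apply (10) to an $I$ containing one of them, in whose units $1\le t\le b$. It shows that the distance between the points is $1+O(\theta^2)$ times an increasing function of their parameter distance. It also shows that a chord of length $r\le2$ subtends arc length $(1+O(\theta^2))\,r\,a(r)$. So the curve is simple and satisfies (M), and (10) gives (F). This proves (i).

*Step 2: linearization.* Let $f_I$ map the upper half-plane conformally onto the normalized electrolyte, fixing $0,1,\infty$. The function $\operatorname{Im}f_I^{-1}$ is a multiple of $G$. So (7) and Koebe's theorem give $|f_I''/f_I'|\le C\theta/\operatorname{Im}z$. Let $\mathcal C$ be the upper semicircle from 0 to 1. Integrating this bound, and using $\int_{\mathcal C}f_I'\,dz=1$, gives

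$$|(f_I')^{\pm1}-1|\le C\theta\,\delta^{-1/16}\ \text{ on }\mathcal C,\qquad |f_I(x)-x|\le C\theta\,\chi_{1/16}(x)\ \text{ on }\mathbb R.\tag{12}$$

If $f_I(x)=\gamma_I(s)$, then (10), (12) and the chord estimate imply $|s-x|\le C\theta\chi_{1/8}(x)$. With (11) this yields

$$\operatorname{Im}f_I(x)=\theta T_I(x)+\tilde O(\theta^2)\,\chi_{1/4}(x).$$

Let $\Phi=u+iv$ be the periodic holomorphic function in the parameter half-plane that has boundary imaginary part $v$ and vanishes at $i\infty$. Let $\Phi_I=u_I+iv_I$ be its mean on $I$. In the coordinate of $I$, put $\Theta_I(z)=\int_0^z(\Phi-\Phi_I)$, so that $\operatorname{Im}\Theta_I=T_I$ on $\mathbb R$.

Both $E=\Theta_I$ and $E=f_I-z-\theta\Theta_I$ vanish at $0$ and $1$ at a Hölder rate, and grow at most linearly. The Schwarz formula for $E(z)/(z(z-1))$ reads

$$E(z)=\frac{z(z-1)}\pi\int_{\mathbb R}\frac{\operatorname{Im}E(x)\,dx}{x(x-1)(x-z)}.\tag{13}$$

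It bounds $|E'|$ by $C\delta^{-1/4}\sup(|\operatorname{Im}E|/\chi_{1/4})$ on $\mathcal C$ and on fixed compact subsets of the half-plane. On those sets, therefore,

$$f_I'=1+\theta\,(\Phi-\Phi_I)+\tilde O(\theta^2)\,\delta^{-1/4}.\tag{14}$$

*Step 3: an exact recursion.* Define

$$g_I=\int_{\mathcal C}\frac{dz}{f_I'}-1=\int_{\mathcal C}\frac{(f_I'-1)^2}{f_I'}\,dz.$$

By (12), $g_I=O(\theta^2)$. By (14) and Cauchy's theorem,

$$\operatorname{Im}g_I=2\theta^2\operatorname{Cov}_I(u,v)+\tilde O(\theta^3),\tag{15}$$

where the covariance is taken for the uniform measure on $I$.

Let $\omega_I$ be the harmonic measure of the arc $I$, let $w_j=\omega_{Ij}/\omega_I$, and let $\alpha_j=\theta\sigma_I\xi_j$. For $I$ of generation $0\le k<N$,

$$f_I(x_j+w_jz)=\gamma_I(j/b)+\rho\,e^{i\alpha_j}f_{Ij}(z),\tag{16}$$

where $x_j=j/b+O(\theta)$ and $w_j=1/b+O(\theta)$ by Step 2. Differentiating at $z=i$ and using (14) for $I$ and $Ij$ gives

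$$b\,w_j=1-\theta(u_{Ij}-u_I)+\tilde O(\theta^2).\tag{17}$$

By Cauchy's theorem, the integral of $1/f_I'$ over $\mathcal C$ is the sum of its integrals over the semicircles on $[x_j,x_j+w_j]$. With (16) this gives

$$\rho\,\omega_I^2(1+g_I)=\sum_j\omega_{Ij}^2(1+g_{Ij})\,e^{-i\alpha_j}.$$

Put $W_I=\omega_I^2(1+\operatorname{Re}g_I)$ and $p_{Ij}=W_{Ij}/\sum_{j'}W_{Ij'}$. Taking real parts,

$$\frac{\rho\,W_I}{\sum_jW_{Ij}}=\sum_jp_{Ij}\big(\cos\alpha_j+\alpha_j\operatorname{Im}g_{Ij}\big)+O(\theta^4).$$

By (17), $b\,p_{Ij}=1-2\theta(u_{Ij}-u_I)+\tilde O(\theta^2)$. Using (15), $\sum_jp_{Ij}=1$ and $\sum_j\cos\alpha_j=1/\rho$, one finds

$$\sum_jW_{Ij}=b\rho^2\,W_I\exp\big(-\theta^3q_I+\tilde O(\theta^4)\big),$$

$$q_I=\frac1b\sum_j\Big[\xi_j^2(u_{Ij}-u_I)+2\sigma_I\xi_j\operatorname{Cov}_{Ij}(u,v)\Big].\tag{18}$$

Let $[0,1]=I_0\supset I_1\supset\cdots$ be the random chain with transition probabilities $p_{Ij}$. Since $b\rho^2=\rho^{2-D}$, for $n\le N$ one has

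$$\sum_{J\text{ of generation }n}\omega_J^2\asymp\rho^{(2-D)n}\;\mathbb E_p\exp\Big(-\theta^3\sum_{k<n}q_{I_k}+n\,\tilde O(\theta^4)\Big).\tag{19}$$

*Step 4: the mean of $q$.* Take the chain uniform instead, with the signs random. On $Ij$, the generations finer than that of $I$ add up to $v-v_{Ij}$. Expanding $v^2$ and using $\int_0^1u=0$ therefore gives

$$\sum_{k<N}\mathbb E\,q_{I_k}=\mathbb E\int_0^1uv^2.$$

Write $u=\sum_{J\subset[0,1]}\sigma_J\psi_J$, where $\psi_J$ is the periodic conjugate function of $\xi_J$. Also $v^2=\sum_I\xi_I^2+2\sum_{J\subsetneq I}\sigma_I\sigma_J\xi_I\xi_J$. Averaging over the signs, with $h,k,k'$ ranging over $0,\dots,N-1$,

$$\begin{aligned}\mathbb E\int uv^2={}&m\sum_{h,k}\int\psi(b^hx)\,\xi(b^kx)^2+2m^3\sum_h\sum_{k<k'}\int\psi(b^hx)\,\xi(b^kx)\,\xi(b^{k'}x)\\&+2(m-m^3)\sum_{J\subsetneq I}\int(\psi_I+\psi_J)\,\xi_I\xi_J.\end{aligned}$$

The functions $\xi$ and $\psi$ have mean zero, and $\xi$, $\psi$, $\xi^2$ have no nonzero frequency divisible by $b$. So only $h=k$ contributes to the first two sums. In the third, the $\psi_J$ term vanishes, since $\xi_I$ is constant on $J$ and conjugation is antisymmetric. In the coordinate of $I$, the difference $\psi_I-\psi_0$ tends to zero in $C^1[0,1]$ as the generation of $I$ grows.

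Now integrate by parts on each child. This is allowed because $H=O(t\log(1/t))$ at distance $t$ from a multiple of $1/b$. The result is

$$\bar q:=\lim_{N\to\infty}\frac1N\,\mathbb E\int_0^1uv^2=\kappa(m)\log b.\tag{20}$$

*Step 5: concentration.* The quantities in (18) can be written as

$$u_{Ij}-u_I=\operatorname{Re}\big[\Theta_I'((j+i)/b)-\Theta_{Ij}'(i)\big],\qquad 2\operatorname{Cov}_J(u,v)=\operatorname{Im}\int_{\mathcal C}(\Theta_J')^2dz.$$

By (10) and (13), $q_I$ is therefore bounded. It is also a Lipschitz function of $T_I$ and the $T_{Ij}$ in the norm $\sup|T|/\chi_{1/4}$.

For $k\ge M$, compute $q_k^M$ like $q_{I_k}$, but keep only the signs of intervals that lie inside $I_{k-M}$ and have generation less than $k+M$. Let $\mathcal B_k$ be the event that $I_k$ lies within $b^{M/2}|I_k|$ of an endpoint of $I_{k-M}$. For the uniform chain it has probability $O(b^{-M/2})$.

The discarded fine generations change the profiles $T$ by at most $C\min(b^{-M},\chi_{1/16})$. The other discarded signs change them by at most $C\chi_{1/16}$, and not at all on $I_{k-M}$. Hence, for $M\le k\le N-M$,

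$$|q_{I_k}-q_k^M|\le C\,b^{-M/16}+C\,\mathbf 1_{\mathcal B_k}.\tag{21}$$

For the uniform chain with random signs, the pairs $(q_k^M,\mathbf 1_{\mathcal B_k})$ are identically distributed and do not depend on $N$. They are independent within each residue class of $k$ modulo $2M$. By (20) and (21), $\mathbb E\,q_k^M=\bar q+O(b^{-M/16})$.

Take $M=\lceil16\log_b(1/\theta)\rceil$. Call a chain of length $n$ *exceptional* if the sum over $M\le k<n-M$ of either component differs from its mean by more than $C_1\theta\sqrt M\,n$. Hoeffding's inequality [11], applied in each residue class, bounds the probability of this by $CM\exp(-C_1^2\theta^2n/C)$.

Markov's inequality and the Borel–Cantelli lemma now give the following for almost every choice of signs. For all large $n$, the exceptional chains have uniform measure at most $\exp(-C_1^2\theta^2n/2C)$.

Since $b\sum_jp_{Ij}^2=1+O(\theta^2)$, the density of the $p$-chain relative to the uniform one has second moment at most $e^{C\theta^2n}$. This holds for all signs and all $N\ge n$. By Cauchy–Schwarz, for a large fixed $C_1$ the exceptional chains have $p$-probability at most $e^{-\theta^2n}$. They are negligible in (19), whose exponent is $O(\theta^3n)$.

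On all other chains, (21) gives $\sum_{k<n}q_{I_k}=n\bar q+n\,\tilde O(\theta)$ for large $n$. The finitely many smaller $n$ are absorbed in $K$. Finally choose $\rho^n\asymp R$. Then (19) is comparable to $Z$ by Lemma 3, and $\log(1/\rho)=\log b+O(\theta^2)$. This proves (ii).

*Step 6: the two generators.* In case (a), $\xi(x)=\frac12[\beta(x)-\beta(2x)]$, where $\beta$ is the periodic function equal to $1$ on $(0,\frac12)$ and $-1$ on $(\frac12,1)$. For $m=1$ this gives

$$v=\tfrac12\sum_{k<2N}(-1)^k\beta(2^kx).$$

Both $\beta$ and its conjugate $\tilde\beta$ have only odd frequencies. So a triple product integrates to zero unless its lowest index occurs exactly twice. As $\beta^2=1$,

$$\int uv^2=\frac14\sum_{h<k<2N}(-1)^k\int\tilde\beta(x)\,\beta(x)\,\beta(2^{k-h}x)\,dx.$$

The last integrals decay geometrically in $k-h$, since $\tilde\beta\beta$ is piecewise smooth with logarithmic singularities. For fixed $k-h$ the signs alternate. The sum is therefore bounded in $N$, and $\kappa(1)=0$ by (20).

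Substituting this in (5) leaves

$$\kappa(m)=\frac{2(m-m^3)}{\log4}\int_{1/4}^{3/4}(\psi-\psi_0)'\,\xi H\,dx.$$

Here $\psi_0(x)=-\frac1\pi\log\big|1-(4x-2)^{-2}\big|$ is strictly convex for $|x-\frac12|>\frac14$. So $\psi-\psi_0=\sum_{k\ne0}\psi_0(\cdot+k)$ is strictly convex on $[\frac14,\frac34]$ and symmetric about $\frac12$. Its derivative has the sign opposite to that of $\xi$. Since $H\ge0$ and $H\not\equiv0$ there, the integral is strictly negative.

In case (b), symmetry about $\frac12$ gives

$$\kappa(1)\log5=2\int_{1/5}^{2/5}\psi-4\int_{1/5}^{2/5}\psi'H.$$

On this interval $H\ge0$, $\int H=1/250$, and

$$\pi\psi(x)=\log\frac{\sin\pi(\frac25-x)}{\sin\pi(x-\frac15)}+\log\frac{\sin\pi(\frac35-x)}{\sin\pi(\frac45-x)}.$$

The first logarithm has integral zero, and its derivative is at most $-2\pi\cot(\pi/10)<-6\pi$. The second is decreasing and exceeds $\log\sin(\pi/5)>-0.54$. Hence $\kappa(1)\log5>-0.07+24/250>0$. Finally, $\kappa(0)=0$ for every generator, by (5). ∎

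These results can now be compared with the land surveyor law. By Theorem 1 and (3), the exponent of $\Lambda$ is $(2-D)/D$ in the plane and $(3-D)/(D-1)$ in space, up to $O(\epsilon\eta)$. The land surveyor values are $1/D$ and $1/(D-1)$. For small roughness the true exponent thus departs from 1 twice as fast. The factor missed by that law is $a(1)/a(R)$, the area of the electrode measured with a yardstick of size $R$.

Theorem 2 shows that the cubic error in Theorem 1 cannot be reduced. In case (b), the deterministic and unbiased random electrodes share their generator, dimension, perimeter and cut-offs. Yet the ratio of their impedances almost surely grows at least like a positive power of $1/R$. The same holds in case (a) for any biased coin with $0<|m|<1$. The pair compared in [1], namely $m=\pm1$ and $m=0$ in case (a), is special. Both cubic terms vanish, and the exponents agree to within $O\big((D-1)^2|\log(D-1)|\big)$.

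Both theorems require small roughness, and $\epsilon_0$ and $\theta_0$ have not been estimated. They do not reach the angle $\pi/3$ or the self-avoiding walk simulated in [1]. For the latter, the value $11/12$ derived in [5] is far from $2-D=2/3$, so higher orders matter there. Whether the deterministic and unbiased random von Koch exponents are exactly equal is left open.

To summarize, the transfer across a weakly rough, homogeneous interface is universal through second order in the slope, with the impedance given by $R^{d-D}$. At third order it depends on the generator and on the randomness, through the explicit coefficient (5).

**References**

[1] M. Filoche and B. Sapoval, Phys. Rev. Lett. **84**, 5776 (2000); arXiv:cond-mat/0001273.

[2] B. Sapoval, Phys. Rev. Lett. **73**, 3314 (1994); M. Filoche and B. Sapoval, J. Phys. I France **7**, 1487 (1997).

[3] T. C. Halsey and M. Leibig, Ann. Phys. (N.Y.) **219**, 109 (1992).

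[4] G. David, S. Decio, M. Engelstein, M. Filoche, S. Mayboroda and M. Michetti, *Robin Green function estimates and a model of mammalian lungs*, arXiv:2507.13168.

[5] B. Duplantier, Phys. Rev. Lett. **82**, 3940 (1999); *Conformal random geometry*, arXiv:math-ph/0608053.

[6] D. S. Grebenkov, Phys. Rev. Lett. **95**, 200602 (2005).

[7] D. Ruelle, Ergodic Theory Dynam. Systems **2**, 99 (1982); C. T. McMullen, Invent. Math. **173**, 365 (2008); O. Ivrii, arXiv:1511.07240.

[8] T. Wolff, in *Essays on Fourier Analysis in Honor of Elias M. Stein* (Princeton University Press, 1995); J. L. Lewis, G. C. Verchota and A. L. Vogel, Pacific J. Math. **218**, 139 (2005).

[9] F. Rellich, Math. Z. **46**, 635 (1940); D. Jerison and C. Kenig, Bull. Amer. Math. Soc. **4**, 203 (1981).

[10] C. Kenig and T. Toro, Duke Math. J. **87**, 509 (1997); D. De Silva, Interfaces Free Bound. **13**, 223 (2011).

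[11] W. Hoeffding, J. Amer. Statist. Assoc. **58**, 13 (1963).
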